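\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\para}[1]{\par\bigskip\refstepcounter{subsection}%
\noindent{\bf\thesubsection\ #1.}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
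\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sHom}{\mathscr{H}\!om}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\begin{center}
{\bf\LARGE Fixed point stacks with arbitrary stabilizers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
\begin{minipage}{14cm}
{\small{\bf Abstract.} Let a group $G$ act on an algebraic stack $\sX$ whose diagonal is only assumed to be finitely presented. We prove that the fixed point stack $\sX^G$ is representable over $\sX$ by adic formal algebraic spaces. This holds for all successive extensions of reductive groups and proper flat groups over any base, and for every algebraic group in characteristic zero. For locally noetherian $\sX$, the stack $\sX^G$ is algebraic exactly when its formal arcs algebraize, which is always the case if $G$ is semisimple. Over an algebraically closed field, we determine the groups whose fixed point stacks are always formal, those for which they are always algebraic, and those which preserve smoothness.}
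\end{minipage}
\end{center}

\section{Introduction}

\para{Context and motivation}
Let $G$ be a group with a composition series whose factors are reductive, or proper and flat. Romagny proved that if $G$ acts on an algebraic stack $\sX$ with affine, finitely presented diagonal, then the fixed point stack $\sX^G$ is algebraic (\cite{Ro22}, Th.~1.2.1). He also recalled the two classical obstacles to a more general statement: the exponential map, and the degeneration of an elliptic curve to $\Gm$. The second one is already present in the stack of prestable curves of genus one.

In both cases, the functor which fails to be algebraic is still a geometric object. In characteristic zero, $\Hom(\Ga,\Gm)$ is the formal affine line. If $H$ is the smooth locus of the Tate curve over $k[[q]]$, then
\[
\Hom(\Gm,H)=\Spec k[[q]]\ \sqcup\ \coprod_{n\ne0}\Spf k[[q]].
\]
We show that this is a general phenomenon. Once formal stacks are allowed, no affineness or separation assumption on the diagonal of $\sX$ is needed. The algebraicity of $\sX^G$ can then be decided, for each action, by a test on discrete valuation rings.

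\para{Main results}
We fix a base scheme $S$ and use the following terminology.

(i) A \emph{group space} is a group algebraic space of finite presentation. It need not be flat or separated. Over a field it is an algebraic group, that is, a group scheme of finite type. If $H$ is an algebraic group over an algebraically closed field, $H_\lin$ is its largest smooth connected affine subgroup. By Chevalley's theorem, $H^0_\red/H_\lin$ is an abelian variety.

(ii) Let $\sF$ be an fppf stack and let $\sF_0\to\sF$ be representable by surjective closed immersions of finite presentation. Let $\sF_n\subset\sF$ consist of the points $T\to\sF$ such that the ideal $I$ of $T\times_\sF\sF_0$ satisfies $I^{n+1}=0$. Thus $\sF$ is the union of the $\sF_n$. We call $\sF$ a (\emph{locally noetherian}) \emph{formal stack} if, for some $\sF_0$, all the $\sF_n$ are (locally noetherian) algebraic stacks. We call it a \emph{formal space} over $S$ if they are algebraic spaces locally of finite presentation over $S$; compare \cite{Kn71}, Chap.~V. A morphism is \emph{representable by formal spaces} if its pullback to each affine scheme $T$ is a formal space over $T$.

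(iii) A \emph{formal arc} of a functor $F$ is an element of $\lim_jF(R/\pi^j)$, where $R$ is a complete discrete valuation ring over the base, with uniformizer $\pi$ and algebraically closed residue field. It \emph{algebraizes} if it comes from $F(R)$. By a formal arc of $\sX^G$ we mean a formal arc over $R$ of the fibre of $\sX^G\to\sX$ at a point $x\in\sX(R)$.

(iv) A smooth affine $S$-group $Q$ with connected fibres is \emph{covered by tori} if, \'etale locally on $S$, there are cocharacters $\lambda_1,\dots,\lambda_r$, a fibrewise dense finitely presented open $\Omega\subset Q$ and a finite locally free surjection $\Omega'\to\Omega$ such that $\Omega'\to Q$ factors through the product map $\lambda_1\cdots\lambda_r:\Gm^r\to Q$. Reductive group schemes and their parabolic subgroups have this property (\ref{lem:examples}).

(v) A flat group space $G$ is \emph{admissible} if it has a finite composition series by flat group spaces, each factor of which is of one of the following types:
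\begin{itemize}
\item[(P)] a proper flat group space;
\item[(T)] a group covered by tori;
\item[(U)] the group $\Ga$, this being allowed only if $S$ is a $\QQ$-scheme.
\end{itemize}
The groups of \cite{Ro22}, Th.~1.2.1(1) are admissible, and so are all algebraic groups over a field of characteristic zero.

\medskip

The main theorem is proved in \ref{ss:alg} and \ref{ss:smooth}.

\begin{theorem}\label{th-1}
Let $\sX$ be an $S$-algebraic stack with finitely presented diagonal, and let $G$ be an admissible group acting on $\sX$.
\begin{itemize}
\item[\rm(1)] The morphism $\sX^G\to\sX$ is representable by formal spaces and has finitely presented diagonal. It is separated if $\sX$ has separated diagonal. If $\sX$ is locally noetherian, then $\sX^G$ is a locally noetherian formal stack.
\item[\rm(2)] If $\sX$ is locally noetherian, then $\sX^G$ is algebraic if and only if all its formal arcs algebraize.
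\item[\rm(3)] Suppose that the composition series has no factor of type {\rm(U)}, and that either
\begin{itemize}
\item[\rm(a)] the factors of type {\rm(T)} have perfect geometric fibres (for example, they are semisimple), or
\item[\rm(b)] $\sX$ has affine stabilizers.
\end{itemize}
Then $\sX^G$ is algebraic, and $\sX^G\to\sX$ is representable by algebraic spaces locally of finite presentation.
\item[\rm(4)] If $\sX\to S$ is smooth and $G$ is affine and linearly reductive, then $\sX^G\to S$ is formally smooth.
\end{itemize}
\end{theorem}

Here \emph{perfect} means equal to the derived subgroup, and \emph{linearly reductive} means that the functor of invariants is exact. For reductive $G$, the condition in (2) is made explicit in \ref{prop:arcs}.

Over a field we obtain necessary and sufficient conditions on the group; see \ref{ss:field}.

\begin{theorem}\label{th-2}
Let $G$ be an algebraic group over an algebraically closed field $k$, not necessarily affine, smooth or connected. Let $\sX$ range over the quasi-separated algebraic $G$-stacks locally of finite type over $k$.
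\begin{itemize}
\item[\rm(1)] $\sX^G$ is a locally noetherian formal stack for every $\sX$ if and only if $k$ has characteristic zero or $G_\lin$ has no quotient isomorphic to $\Ga$.
\item[\rm(2)] $\sX^G$ is algebraic for every $\sX$ if and only if $G_\lin$ is perfect.
\item[\rm(3)] $\sX^G$ is a smooth algebraic stack for every smooth $\sX$ with affine diagonal if and only if $G$ is affine and linearly reductive.
\end{itemize}
\end{theorem}

Over a general base we do not classify the groups which satisfy the conclusion of \ref{th-1}(1). Example \ref{ex}(2) shows that this cannot be done by a condition on individual fibres.

Theorem~\ref{th-1} comes from a statement on groups (\ref{th:sec}), which contains the following.

\begin{theorem}\label{th-3}
Let $S$ be affine or noetherian, let $G$ be admissible and let $H$ be any group space. Then $\Hom(G,H)$ is a formal space. It is an algebraic space if each factor of $G$ is proper or semisimple.
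\end{theorem}

\para{Main ideas of the proofs}
The basic case is $F=\Hom(\Gm,H)$. Restriction to roots of unity embeds $F$ in the limit of the algebraic spaces $M_n=\Hom(\mu_{\ell^n},H)$. We show that this embedding is formally \'etale on noetherian rings, and that membership in $F$ can be tested on geometric points. Near a given homomorphism, $F$ is then cut out by a closed set-theoretic condition: the roots of unity must land in the linear part of the fibre of $H$. This produces charts for $F$ inside formal completions of schemes \'etale over $M_n$. The same argument treats $\Ga$, with $\Lie H$ in place of $M_n$.

Formal spaces are stable under composition, so we can follow a composition series of $G$ even when the intermediate functors are not algebraic. Finally, a formal homomorphism from a perfect group has trivial image in the abelian part of the generic fibre of $H$, and this forces it to algebraize.

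\para{Comments on related work}
From \cite{Ro22} we take the embedding in $\lim M_n$, the description of fixed points by sections of the stabilizer, the d\'evissage by normalizers, and the deformation argument for \ref{th-1}(4). The recognition of a torus by its torsion subgroups goes back to Grothendieck and Raynaud (\cite{SGA3}, Exp.~IX, XI, XV). In particular, Subsection~\ref{ss:algebraization} is a variant for algebraic spaces of results in Exp.~XV, \S4, and Exp.~XV, \S8 characterizes the smooth group schemes whose functor of subtori is representable.

Over a field, Brion \cite{Bri21} and Cotner \cite{Co23} study $\Hom(G,H)$ for non-affine $H$. Cotner proves representability when $G^0$ has no quotient $\Ga$. Over a base, he treats groups such as parabolic subgroups, with $H$ smooth and affine. The idea of combining several tori with rational homomorphisms, used in \ref{ss:tori}, is his. For quotient stacks in characteristic zero, maps from $B\Ga$ are described by a formal completion in Chen's work \cite{Ch17}.

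Fixed point stacks can also be approached as mapping stacks, through coherent completeness and Tannaka duality \cite{HR19,HLP23,AHR19,AHL23}. Item \ref{th-1}(3b), which includes the case of quasi-affine diagonal suggested in \cite{Ro22}, overlaps with what these methods give. They require affine stabilizers, without which Tannaka duality fails \cite{HR19}. Our main contributions are \ref{th-1}(1), (2), (3a) and the classification \ref{th-2}. Our induction by formal gluing is modelled on \cite{HR19}.

For linear algebraic groups acting on varieties, the characterization of linear reductivity by smoothness of fixed points is due to Fogarty and Norman \cite{FN77}. In the May 2022 version of \cite{Ro22}, Th.~1.2.1(2) is stated for linearly reductive groups that may be non-affine, such as abelian schemes. Theorem~\ref{th-2}(3) shows that affineness has to be added there.

\para{Organization of the paper}
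Section~\ref{s:key} treats $\Gm$ and $\Ga$, Section~\ref{s:adm} treats admissible groups, and Section~\ref{s:fixed} contains the results on stacks. Elementary facts on formal stacks and monomorphisms are proved in the appendix. We use the standard limit arguments of \cite{EGA}~IV, \S\S8, 9, 11 freely.

\section{Homomorphisms from $\Gm$ and $\Ga$}\label{s:key}

\subsection{Statement and first reductions}

\begin{theorem}\label{th:key}
Let $S$ be noetherian and let $H$ be an $S$-group space. Assume that $G=\Gm$, or that $G=\Ga$ and $S$ is a $\QQ$-scheme. Then $F=\Hom(G,H)$ is a formal space.
\end{theorem}

The functor $F$ commutes with filtered colimits of rings. It is an fpqc sheaf because $H$ is one (\cite{SP}, Tag 0APL), and its diagonal is a finitely presented closed immersion by \ref{lem:mono}(3). We introduce finite subschemes $\Gamma_n\subset G$, algebraic spaces $M_n$ of finite presentation over $S$, and subsets $C_n\subset|M_n|$.

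\smallskip

\emph{Case $G=\Gm$.} The theorem is local on $S$ by \ref{lem:descent}, so we may choose a prime $\ell$ invertible on $S$. Put $\Gamma_n=\mu_{\ell^n}$ and $M_n=\Hom(\Gamma_n,H)$. \'Etale locally on $S$, this is the space $\{h\in H:h^{\ell^n}=1\}$. Let $C_n$ be the set of points represented by a homomorphism into $(H_s)_\lin$, for a geometric point $s$ of $S$.

\smallskip

\emph{Case $G=\Ga$.} Put $\Gamma_n=\Spec\cO_S[z]/(z^{n+1})$ and $M_n=\Lie H$ for all $n$. Let $C_n$ be the set of points represented by a nilpotent element of $\Lie (H_s)_\lin$. The map $F\to M_n$ is the derivative at $0$. Right translation by a point $X$ of $\Lie H$ defines a derivation $D$ of the structure sheaf of $H$. The formula $\phi\mapsto\sum_{j\le n}(D^j\phi)(1)z^j/j!$ then defines a morphism $\Gamma_n\to H$, functorially in $(H,X)$. By Taylor's formula, it equals $f|_{\Gamma_n}$ when $X$ is the derivative of a homomorphism $f$.

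\smallskip

In both cases we set $M=\lim M_n$. A point $u=(u_n)$ of $M$ determines compatible morphisms $\Gamma_n\to H$. We have a map $F\to M$, the image of $F$ in $M_n$ lies in $C_n$, and $C_{n+1}$ maps to $C_n$. For every module $N$ over a ring $A$, the map
\begin{equation}\label{eq:dense}
N\otimes_AA[G]\longrightarrow\prod_nN\otimes_AA[\Gamma_n]
\end{equation}
is injective, as one sees on monomials.

\begin{lemma}\label{lem:constr}
The sets $C_n$ are constructible. So is the set of $s\in S$ such that $H_s$ is affine.
\end{lemma}

\begin{proof}
By noetherian induction we may assume that $S$ is integral, and replace it by a finite cover of a dense open. In the geometric generic fibre, consider the subgroups $H_\lin\subset H^0_\red$, their abelian quotient, and an embedding of $H_\lin$ in some $\GL_r$. We may assume that all these data extend over $S$, with smooth connected fibres for the subgroups, and that $\dim H_s$ is constant. We obtain a closed subgroup $L\subset H$, embedded in $\GL_r$, with $L_s=(H_s)_\lin$ at every geometric point. Then $C_n$ is closed, and $H_s$ is affine if and only if $\dim H_s=\dim L_s$.
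\end{proof}

\subsection{Infinitesimal properties}

Let $\omega$ be the pullback of $\Omega^1_{H/S}$ by the unit section. A point $f\in F(T)$ makes $\omega_T$ a $G$-module, by conjugation. If $G=\Gm$, we say that $n$ is \emph{large for $f$} if no nonzero weight of $\omega_T$ is divisible by $\ell^n$. When $T$ is quasi-compact, this holds for all $n\gg0$. If $G=\Ga$, every $n$ is declared large for $f$.

Let $A'\to A$ be a surjection with square-zero kernel $I$. Let $f\in F(A)$ and $V=\Hom_A(\omega_A,I)$. For a flat $A'$-algebra $B'$, the kernel of $H(B')\to H(B'/IB')$ is $V\otimes_AB'/IB'$; this does not require flatness of $H$. The usual computation (\cite{SGA3}, Exp.~III, \S2) therefore gives the following. If $f$ lifts to $A'$ as a morphism of spaces, the obstruction to lifting it as a homomorphism lies in the Hochschild group $H^2(G,V)$. The homomorphisms lifting $f$, if any, form a torsor under $Z^1(G,V)$. The same holds for $\mu_{\ell^n}$ in place of $G$.

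A diagonalizable group $\Delta$ has no higher cohomology, so $Z^1(\Delta,V)=V/V^\Delta$. Hence
\begin{equation}\label{eq:m}
H^2(\Gm,V)=0,\qquad Z^1(\Gm,V)\simeq Z^1(\Gamma_n,V)\quad\text{for $n$ large for $f$}.
\end{equation}
In characteristic zero, the cohomology of $\Ga$ is computed by the complex $\nu:V\to V$, where $\nu$ is the locally nilpotent operator defining the action. A cocycle is determined by its derivative $v$ at $0$, and each $v$ is the derivative of the cocycle $\sum_j\nu^j(v)z^{j+1}/(j+1)!$. Hence
\begin{equation}\label{eq:a}
H^2(\Ga,V)=0,\qquad Z^1(\Ga,V)\simeq V.
\end{equation}

\begin{lemma}\label{lem:rigid}
The map $F\to M$ is a monomorphism. Moreover, if $n$ is large for $f\in F(T)$, then:
\begin{itemize}
\item[\rm(1)] for $m\ge n$, the morphism $M_m\to M_n$ is unramified along the image of $T$;
\item[\rm(2)] if $f'\in F(T)$ has the same image as $f$ in $M_n$, the locus $\{f=f'\}$ is an open and closed subscheme of $T$.
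\end{itemize}
\end{lemma}

\begin{proof}
Two homomorphisms from $\Ga$ with the same derivative agree on all $\Gamma_n$, so they are equal by \ref{lem:mono}(3). This settles the additive case. For $\Gm$, (1) follows from \eqref{eq:m}. Also by \eqref{eq:m}, the finitely presented closed immersion $\{f=f'\}\to T$ is formally \'etale, whence (2). If $f$ and $f'$ have the same image in $M$, they agree on geometric fibres by density of the roots of unity, so they are equal by (2).
\end{proof}

From now on we view $F$ as a subfunctor of $M$. For $u\in M(T)$, the condition $u\in F(T)$ is fpqc local on $T$.

\begin{lemma}\label{lem:lift}
Let $A'$ be noetherian, $I\subset A'$ a nilpotent ideal and $A=A'/I$. If the image of $u\in M(A')$ lies in $F(A)$, then $u\in F(A')$.
\end{lemma}

\begin{proof}
We may assume that $I^2=0$. Let $f\in F(A)$ be the image of $u$. Put $B=A[G]$, $B_n=A[\Gamma_n]$ and $K=Lf^*\LL_{H/S}$. The obstruction to lifting $f$ as a morphism of spaces is a class $o\in\Ext^1_B(K,I\otimes_AB)$. Its image in $\Ext^1_B(K,I\otimes_AB_n)$ is the obstruction for $f|_{\Gamma_n}$, which vanishes because $u$ provides a lift.

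Since $H^0(K)=\omega_A\otimes_AB$, we have for $N=B$ and $N=B_n$ compatible exact sequences
\[
0\to\Ext^1_A(\omega_A,I)\otimes_AN\to\Ext^1_B(K,I\otimes_AN)\to\Hom_B(H^{-1}(K),I\otimes_AN).
\]
By \eqref{eq:dense} applied to $I$, the image of $o$ on the right is zero. By \eqref{eq:dense} applied to $\Ext^1_A(\omega_A,I)$, we then have $o=0$.

As $H^2(G,V)=0$, the map $f$ lifts to a homomorphism $f'$ over $A'$. For $\Gm$, the points $u$ and $f'$ of $M(A')$ differ by a compatible family of cocycles in $Z^1(\Gamma_n,V)$. For $\Ga$, they differ by an element of $V$. By \eqref{eq:m} and \eqref{eq:a}, this difference comes from $Z^1(G,V)$, and we correct $f'$ by it.
\end{proof}

\subsection{Algebraization}\label{ss:algebraization}

Let $(A,\fm)$ be a complete noetherian local ring over $S$, with punctured spectrum $U$. Let $P$ be the spectrum of the $\fm$-adic completion of $A[G]$. We use two theorems of Bhatt (\cite{Bh16}, Th.~1.1 and 1.4) in the following form. If $X$ is a quasi-compact and quasi-separated algebraic space, then
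\[
X(P)=\lim_jX(G_{A/\fm^j}),\qquad X(G_A)=X(P)\times_{X(P_U)}X(G_U).
\]
In particular an element $\hat f\in\lim F(A/\fm^j)$ defines a morphism $\varphi:P\to H$. This construction applies to any smooth affine group $G$.

\begin{lemma}\label{lem:glue}
If some $f_U\in F(U)$ agrees with $\varphi$ on $P_U$, then $\hat f$ comes from $F(A)$.
\end{lemma}

\begin{proof}
The maps $\varphi$ and $f_U$ glue to $f:G_A\to H_A$. The locus where $f(xy)=f(x)f(y)$ is a monomorphism of finite type to $G_A^2$. It contains $G_U^2$ and all the $G^2_{A/\fm^j}$, so it is an isomorphism by \ref{lem:mono}(1).
\end{proof}

Since $M_n(A)=\lim M_n(A/\fm^j)$, a point $u\in M(A)$ whose reductions define such an $\hat f$ lies in $F(A)$ as soon as $\hat f$ comes from $F(A)$.

\begin{lemma}\label{lem:dvr}
Let $R$ be a discrete valuation ring over $S$, with fraction field $K$ and residue field $k$. Let $u\in M(R)$, and assume that $u_{n,K}\in C_n$ for all $n$.
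\begin{itemize}
\item[\rm(1)] We have $u_{n,k}\in C_n$ for all $n$.
\item[\rm(2)] If $u_k\in F(k)$, then $u\in F(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
After an extension of discrete valuation rings, we may assume that $R$ is complete and that $(H_{\bar K})_\lin$ is defined over $K$. Let $H'\subset H_R$ be its schematic closure, and let $N\subset H'$ be the closure of the unit of $H'_K$. These are flat closed subgroups, $N$ is normal, and $N_k$ is finite because $N_K=1$. By flatness, $u$ takes values in $H'$.

The quotient $H''=H'/N$ is flat, separated and of finite type, with affine generic fibre $H''_K=H'_K$. Over a discrete valuation ring, such a group space is an affine scheme (\cite{An73}, Th.~4.B and Prop.~2.3.1). Hence it is a closed subgroup of some $\GL_{r,R}$. As $H'_k\to H''_k$ has finite kernel, $H'_k$ is affine.

(1) For $\Gm$, the image of $\mu_{\ell^\infty}(\bar k)$ is divisible. It therefore lies in $(H'_{\bar k})^0_\red$, which is contained in $(H_{\bar k})_\lin$. For $\Ga$, the image $X\in\mathfrak{gl}_r(R)$ of $u$ is nilpotent, because it is so over $K$. Since $H'_k\to\GL_{r,k}$ has finite kernel and the characteristic is zero, $u_k$ is nilpotent.

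(2) By density of the $\Gamma_n$, the homomorphism $u_k$ takes values in $H'_k$. Lemma~\ref{lem:lift}, applied to $H'$, gives a formal homomorphism $\hat f$ from $G$ to $H'$ which induces $u$. Its composite with $H'\to H''$ comes from a homomorphism $g:G_R\to H''$. For $\Gm$, this is the algebraization theorem for formal homomorphisms from a group of multiplicative type to an affine group (\cite{SGA3}, Exp.~IX, Th.~7.1). For $\Ga$, take $g(z)=\exp(zX)$, which lands in $H''$ because it does so over $K$.

The composite of $\varphi:P\to H'$ with $H'\to H''$ is induced by $g$. Since $H'_K=H''_K$, the maps $\varphi$ and $g_K$ agree on $P_K$, and \ref{lem:glue} applies.
\end{proof}

\begin{corollary}\label{cor:arcs}
A formal arc of $\Hom(\Gm,H)$ over $R$ algebraizes if and only if the induced homomorphisms $\mu_{\ell^n,\bar K}\to H_{\bar K}$ all land in $(H_{\bar K})_\lin$. This holds if $H_K$ is affine.
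\end{corollary}

\begin{proof}
The arc defines a point of $M(R)$, to which we apply \ref{lem:dvr}(2). The converse is clear. The last assertion follows from the divisibility of $\mu_{\ell^\infty}(\bar K)$.
\end{proof}

\begin{proposition}\label{prop:pointwise}
Let $T$ be a noetherian $S$-scheme and $u\in M(T)$. If the restriction of $u$ to each geometric point of $T$ lies in $F$, then $u\in F(T)$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to the complete local rings of $T$.} Suppose that $u$ lies in $F$ over $\widehat\cO_{T,t}$. By descent it does so over $\cO_{T,t}$, and the resulting homomorphism extends to some $f\in F(T')$ on an open neighbourhood $T'$ of $t$. Choose $n$ large for $f$, and shrink $T'$ so that $f$ and $u$ agree in $M_n$. For $m\ge n$, let $T_m$ be the locus where they agree in $M_m$. By \ref{lem:rigid}(1), the $T_m$ form a decreasing sequence of open neighbourhoods of $t$.

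The fibres of $H$ are separated. Hence $T'$ has a finite partition into connected locally closed subschemes over which $H$, and therefore each $M_m$, is separated. Each $T_m$ is a union of members of this partition. So the sequence is stationary, and $u=f$ near $t$.

\smallskip

It remains to treat $T=\Spec A$ with $A$ complete local. By \ref{lem:lift}, $u$ defines an element $\hat f\in\lim F(A/\fm^j)$, and hence $\varphi:P\to H$. This settles the case $\dim A=0$.

\smallskip

\emph{Step 2: $T$ is irreducible of dimension one.} By \ref{lem:lift} we may assume that $A$ is a domain. Its normalization $R$ is a complete discrete valuation ring, finite over $A$, and $u_R\in F(R)$ by \ref{lem:dvr}(2). The schemes $U$ and $P_U$ are the same for $A$ and for $R$. Thus \ref{lem:glue} applies over $A$.

\smallskip

\emph{Step 3: the general case.} By induction on $\dim A$ and Step 1, $u$ restricts to a point $f_U\in F(U)$. We must compare $f_U$ and $\varphi$ on $P_U$. By \ref{lem:mono}(1), it suffices to do so on the infinitesimal neighbourhoods of the closed points of $P_U$.

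Let $\fq\subset\cO(P)$ be the prime ideal of such a point. The generic point of $\Spec\cO(P)/\fq$ is open and not closed, so this scheme has dimension one (\cite{EGA}~$0_{\mathrm{IV}}$.16.3.3). Put $B=\cO(P)/\fq^j$. Then $B/\fm B$ is of dimension zero and of finite type over $A/\fm$. By completeness, $B$ is finite over $A$. It is therefore a complete local ring, with irreducible spectrum of dimension one.

By Step 2, $u_B$ is a homomorphism $f_B$. If $b\in G(B)$ is the tautological point, then $\varphi|_{\Spec B}=f_B(b)$, since this holds modulo every power of $\fm$. Over $(\Spec B)_U=\Spec\cO_{P,\fq}/\fq^j$, we have $f_B=f_U$ by \ref{lem:rigid}. Hence $\varphi=f_U$ on $P_U$, and we conclude by \ref{lem:glue}.
\end{proof}

\subsection{Construction of formal charts}

We now prove Theorem~\ref{th:key}. Let $f_0\in F(k)$ be a geometric point. By \ref{lem:descent}, it is enough to find a formal space $F^\circ$ and a representable \'etale morphism $F^\circ\to F$ whose image contains $f_0$.

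\medskip

\noindent\emph{Step 1: the strictly local picture.} Let $A_n$ be the strict henselization of $M_n$ at $f_0$. By \ref{lem:rigid}(1), the maps $A_n\to A_{n+1}$ are surjective for $n\gg0$. As the rings are noetherian, these maps are eventually isomorphisms. Let $A$ be the common value and $u\in M(A)$ the tautological point. Put
\[
Z=\bigcap_nu_n^{-1}(C_n)\subset\Spec A.
\]
This set is pro-constructible by \ref{lem:constr} and stable under specialization by \ref{lem:dvr}(1), so it is closed. By compactness of the constructible topology, $Z=u_n^{-1}(C_n)$ for $n\gg0$.

The closed point belongs to $Z$, and $u$ lies in $F$ there. Any other point of $Z$ is joined to the closed point by a discrete valuation ring, so $u$ lies in $F$ at that point by \ref{lem:dvr}(2). Give $Z$ its reduced structure. By \ref{prop:pointwise}, $u|_Z$ is a point $f\in F(Z)$.

\medskip

\noindent\emph{Step 2: spreading out.} Fix $n$ large for $f$, with $A=A_n$ and $Z=u_n^{-1}(C_n)$. The scheme $\Spec A$ is the limit of the affine \'etale neighbourhoods of $f_0$ in $M_n$. So there are such a neighbourhood $Y$, a closed subscheme $Y_0\subset Y$ whose support is the preimage of $C_n$, and a point $f\in F(Y_0)$ which lifts $Y_0\to M_n$, induces $f_0$, and for which $n$ is large.

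Put $F_Y=F\times_{M_n}Y$; it is representable and \'etale over $F$. Let $T\to F_Y$ be a point, with underlying homomorphism $f'$. Since $F$ maps into $C_n$, the subscheme $T_0=T\times_YY_0$ has the same underlying space as $T$. By \ref{lem:rigid}(2), the locus $\{f'=f\}$ is open in $T_0$, so it defines an open subscheme of $T$. These opens define an open subfunctor $F^\circ\subset F_Y$, and $F^\circ\times_YY_0=Y_0$.

\medskip

\noindent\emph{Step 3: $F^\circ$ is a formal space.} Let $Y_j$ be the $j$-th infinitesimal neighbourhood of $Y_0$ in $Y$. It suffices to show that $F^\circ\times_YY_j$ is a closed subscheme of $Y_j$.

For $m\ge n$, the section $Y_0\to M_m\times_{M_n}Y_0$ defined by $f$ is an open immersion, by \ref{lem:rigid}(1). Let $Y_{j,m}\subset M_m\times_{M_n}Y_j$ be the open subspace with the same underlying set. The morphism $Y_{j,m}\to Y_j$ is an isomorphism over $Y_0$, hence a closed immersion. Let $Y_{j,\infty}$ be the intersection of the decreasing closed subschemes $Y_{j,m}$.

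By construction, $Y_{j,\infty}$ represents the points $T\to M\times_{M_n}Y_j$ which restrict to $f$ on $T_0$. Its universal point lies in $F$ by \ref{lem:lift}. Thus $Y_{j,\infty}=F^\circ\times_YY_j$, and Theorem~\ref{th:key} is proved.\hfill$\square$

\section{Homomorphisms from an admissible group}\label{s:adm}

We shall use the following theorem of Hall and Rydh (\cite{HR19}, Th.~1.2). Let $Z\to S$ be proper, flat and finitely presented. Let $\sY\to S$ be a quasi-separated algebraic stack, locally of finite presentation, with affine stabilizers. Then the stack of morphisms $\sHom(Z,\sY)$ is algebraic, quasi-separated and locally of finite presentation, and it has affine diagonal if $\sY$ does. In this section, $\sY$ is always an algebraic space.

\subsection{Groups covered by tori}\label{ss:tori}

\begin{lemma}\label{lem:examples}
The following groups are covered by tori:
\begin{itemize}
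\item[\rm(1)] reductive group schemes and their parabolic subgroups;
\item[\rm(2)] smooth connected affine groups over an algebraically closed field which have no quotient $\Ga$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) \'Etale locally, a fibrewise dense open of the group is the product of a split maximal torus and of root groups $x_\alpha:\Ga\simeq U_\alpha$. With $v=x_\alpha(1)$ we have
\[
x_\alpha(t^2-1)=\alpha^\vee(t)\cdot v\,\alpha^\vee(t)^{-1}v^{-1},
\]
which is a product of two cocharacters. The map $t\mapsto t^2-1$ is finite locally free from $\Gm$ onto $\mathbb{A}^1\setminus\{-1\}$. It remains to take the product of these maps with the torus.

(2) The subgroup generated by all tori is normal with unipotent quotient, so it is the whole group. Hence some product of cocharacters is dominant. A closed point of its generic fibre spreads out to the required $\Omega'$.
\end{proof}

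The next lemma is Weil's extension principle for rational homomorphisms. We give the proof because our target need not be separated.

\begin{lemma}\label{lem:weil}
Let $Q$ be a smooth group scheme with connected fibres, $H$ an fppf sheaf of groups, and $g:\Omega\to H$ a morphism on an open of $Q$. Let $V\subset Q^2$ be a fibrewise dense open on which $x,y,xy\in\Omega$ and $g(xy)=g(x)g(y)$. Then there is a unique homomorphism $f:Q\to H$ which equals $g$ on $O=\mathrm{pr}_1(V)$.
\end{lemma}

\begin{proof}
Given a point $x$ of $Q$, choose locally a point $y$ with $y,xy\in O$, and put $f(x)=g(xy)g(y)^{-1}$. This equals $g(xw)g(w)^{-1}$ whenever $(y,y^{-1}w)$ and $(xy,y^{-1}w)$ lie in $V$. The latter is a fibrewise dense open condition on $w$, so $f(x)$ does not depend on $y$. Choosing $y$ with $y,x'y,xx'y\in O$ gives $f(xx')=f(x)f(x')$. For $x\in O$, we may also require $(x,y)\in V$, which gives $f(x)=g(x)$. Uniqueness holds because $O\times O\to Q$ is an fppf cover.
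\end{proof}

\begin{proposition}\label{prop:T}
Let $S$ be noetherian, $Q$ covered by tori and $H$ a group space. \'Etale locally on $S$, restriction along $\lambda_1,\dots,\lambda_r$ defines a morphism
\[
\Hom(Q,H)\longrightarrow\Hom(\Gm,H)^r
\]
which is representable by finitely presented monomorphisms. Consequently $\Hom(Q,H)$ is a formal space.
\end{proposition}

\begin{proof}
We may assume that $\Omega$ has sections $a,b$ with $ab\in\Omega(S)$. Let $(f_1,\dots,f_r)$ be a point of the target over a noetherian scheme $T$. Let $\psi:\Omega'_T\to H$ be the composite of $\Omega'\to\Gm^r$ with $f_1\cdots f_r$. The locus $Y\to\Omega_T$ over which $\psi$ descends is defined by the equality of two morphisms from the finite locally free $\Omega_T$-scheme $(\Omega'\times_\Omega\Omega')_T$ to $H$. It is therefore a monomorphism of finite type.

We now use \ref{lem:mono} three times. Let $T_1\to T$ be the locus where $Y\to\Omega_T$ is an isomorphism near $a$, $b$ and $ab$. Over $T_1$, the map $\psi$ descends to a morphism $g$ on an open neighbourhood of these sections. Let $T_2\to T_1$ be the locus where $g(xy)=g(x)g(y)$ near $(a,b)$. A neighbourhood of a section is fibrewise dense, so \ref{lem:weil} yields a homomorphism $f:Q_{T_2}\to H$. Let $T_3\subset T_2$ be the locus where $f\lambda_i=f_i$ for all $i$. Then $T_3\to T$ is a monomorphism of finite type.

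Conversely, let $f'$ be a homomorphism over some $T'\to T$ with $f'\lambda_i=f_i$ for all $i$. Then $\psi_{T'}$ descends to $f'|_\Omega$. So $T'$ maps to $T_2$ and $f_{T'}=f'$, whence $T'$ maps to $T_3$. Thus $T_3$ is the fibre over $(f_i)$. The last assertion follows from \ref{th:key} and \ref{lem:descent}.
\end{proof}

\begin{proposition}\label{prop:arcs}
In the situation of \ref{prop:T}, let $\hat f$ be a formal arc of $\Hom(Q,H)$ over $R$. Let $K$ be the fraction field of $R$, and $\ell$ a prime invertible in $R$.
\begin{itemize}
\item[\rm(1)] The arc algebraizes if and only if, for every cocharacter $\lambda$ of $Q_R$ and every $n$, the homomorphism $\mu_{\ell^n,\bar K}\to H_{\bar K}$ induced by $\hat f\lambda$ lands in $(H_{\bar K})_\lin$.
\item[\rm(2)] The arc algebraizes if $H_K$ is affine.
\item[\rm(3)] The arc algebraizes if the special fibre of $Q_R$ is perfect.
\end{itemize}
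\end{proposition}

\begin{proof}
By \ref{prop:T} and \ref{lem:mono}(1), $\hat f$ algebraizes if and only if all the $\hat f\lambda_i$ do. So (1) and (2) follow from \ref{cor:arcs}.

For (3), the criterion (1) allows us to make a finite extension of $R$. We may thus assume that $(H_{\bar K})_\lin$ and $(H_{\bar K})^0_\red$ are defined over $K$. Let $H'\subset H^1$ be their schematic closures in $H_R$. The quotient $H^1_K/H'_K$ is commutative. By flatness, the commutator map of $H^1$ factors through $H'$.

Consider the morphism $\varphi:P\to H$ attached to $\hat f$ in \ref{ss:algebraization}. The scheme $P$ is regular, connected and $R$-flat. Hence $P_K$ is integral, and it contains the unit point. So $\varphi$ maps $P_K$ into $H^1_K$, and $P$ into $H^1$. It follows that the preimage of $H'$ under $\hat f\bmod\pi^j$ is a closed subgroup of $Q_{R/\pi^j}$ which contains all commutators.

For some $d$, the product of $d$ commutators $Q^{2d}\to Q$ is dominant on the special fibre. By generic flatness and the fibrewise criterion, it is flat on a nonempty open of $Q^{2d}_{R/\pi^j}$. Our subgroup therefore contains a nonempty open subscheme, so it is all of $Q_{R/\pi^j}$. Thus $\hat f$ is a formal arc of $\Hom(Q_R,H')$, and it algebraizes by (2).
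\end{proof}

\subsection{Composition series}

For a homomorphism of group spaces $E\to G$, let $\Sec(E/G)$ be the functor of its homomorphic sections. Theorem~\ref{th-3} is the case $E=G\times H$ of the next statement.

\begin{theorem}\label{th:sec}
Let $S$ be affine or noetherian, let $G$ be admissible, and let $E\to G$ be a homomorphism of group spaces with kernel $H$.
\begin{itemize}
\item[\rm(1)] $\Sec(E/G)$ is a formal space with finitely presented diagonal. It is separated if $E\to G$ is separated.
\item[\rm(2)] Assume that there is no factor of type {\rm(U)}. If the factors of type {\rm(T)} have perfect geometric fibres, or if $H$ has affine fibres, then $\Sec(E/G)$ is an algebraic space locally of finite presentation.
\end{itemize}
\end{theorem}

\begin{proof}
If $S$ is affine, all the data descend to a noetherian subring, which we take to contain $\QQ$ if type (U) occurs. The hypotheses of (2) descend as well, because they are constructible. For affineness this is \ref{lem:constr}. For perfectness, note that a smooth connected group of dimension $d$ is perfect if and only if the product of $d$ commutators is dominant. So we may assume that $S$ is noetherian. We argue by induction on the length of the series.

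\smallskip

\emph{Step 1: one factor.} Suppose that $G$ is of type (P). The functor $\Hom(G,E)$ is the equalizer of two maps $\sHom(G,E)\rightrightarrows\sHom(G^2,E)$. By the theorem of Hall and Rydh, it is a quasi-separated algebraic space locally of finite presentation. It is separated if $E$ is, since equality of two morphisms from a proper flat space to a separated one is a closed condition.

If $G$ is of type (T) or (U), then $\Hom(G,E)$ is a formal space by \ref{prop:T} or \ref{th:key}, and its diagonal is a finitely presented closed immersion. Under the hypotheses of (2), either $G$ has perfect fibres or $E$ has affine fibres. Then $\Hom(G,E)$ is an algebraic space by \ref{prop:arcs} and \ref{lem:arcs}.

In all cases, $\Sec(E/G)\to\Hom(G,E)$ is a pullback of the diagonal of $\Hom(G,G)$, hence a finitely presented monomorphism. The assertions follow.

\smallskip

\emph{Step 2: induction.} Let $Q=G/N$ be the last factor, and put $E_N=E\times_GN$. The theorem holds for $\Sec(E_N/N)$. Let $\sigma_0$ be a point of this functor over a noetherian scheme $T$.

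The group $E$ acts on $\Sec(E_N/N)$ by conjugation. The stabilizer $E_1\subset E_T$ of $\sigma_0$ is the normalizer of $\sigma_0(N_T)$. It is a pullback of the diagonal of $\Sec(E_N/N)$, hence a group space. Since $N$ is flat and finitely presented, $E'=E_1/\sigma_0(N_T)$ is a group space (\cite{SP}, Tag 04S6). The map $E_1\to E'\times_QG$ is a morphism of $N$-torsors over $E'$, hence an isomorphism.

A section of $E\to G$ extending $\sigma_0$ takes values in $E_1$. Therefore
\[
\Sec(E/G)\times_{\Sec(E_N/N)}T=\Sec(E'/Q_T).
\]
The kernel of $E'\to Q_T$ is a subgroup of $H_T$, so it has affine fibres if $H$ does. By descent, $E'\to Q_T$ is separated if $E\to G$ is. Thus Step 1 applies to the fibres of $\Sec(E/G)\to\Sec(E_N/N)$. All the required properties are stable under composition; for formal spaces this is \ref{lem:compose}.
\end{proof}

\section{Algebraicity and smoothness of fixed point stacks}\label{s:fixed}

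\subsection{Algebraicity}\label{ss:alg}

\begin{proof}[Proof of Theorem~\ref{th-1}(1)--(3)]
For $x\in\sX(T)$, let $\St_x$ be the group of pairs $(g,\alpha)$ with $g\in G$ and $\alpha:gx\simeq x$. The homomorphism $\St_x\to G_T$ is a pullback of the diagonal of $\sX$, and its kernel is the automorphism group of $x$. A lift of $x$ to $\sX^G$ is a family of isomorphisms $gx\simeq x$ satisfying the cocycle condition. In other words (\cite{Ro22}, \S4.1),
\[
\sX^G\times_\sX T=\Sec(\St_x/G_T).
\]
Hence (3) and the first two sentences of (1) follow from \ref{th:sec}.

Suppose that $\sX$ is locally noetherian, and choose a smooth cover by noetherian affine schemes $T_i$. The formal spaces $\sX^G\times_\sX T_i$ form a smooth cover of $\sX^G$, which is therefore a locally noetherian formal stack by \ref{lem:descent}. If all formal arcs algebraize, these formal spaces are algebraic by \ref{lem:arcs}, and so is $\sX^G$. Conversely, if $\sX^G$ is algebraic, its fibres over $\sX$ are algebraic spaces, and their formal arcs algebraize.
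\end{proof}

\subsection{Smoothness}\label{ss:smooth}

\begin{proof}[Proof of Theorem~\ref{th-1}(4)]
We follow \cite{Ro22}, \S4.3; the diagonal of $\sX$ plays no role. Let $T\subset T'$ be a square-zero thickening of affine $S$-schemes, with ideal $I$. A point of $\sX^G(T)$ is a section $x$ over $BG_T$ of the smooth morphism $[\sX/G]\to BG$. Let $\LL$ be the cotangent complex of this morphism, and put $K=R\cH om(x^*\LL,I)$.

The local extensions of $x$ form a stack on the lisse-\'etale site of $BG_{T'}$, which is locally nonempty by smoothness. Its sheaf of isomorphism classes is a torsor under the quasi-coherent sheaf $\cH^0(K)$. The fibre over a section of this torsor is a gerbe banded by the quasi-coherent sheaf $\cH^{-1}(K)$. So the obstructions to extending $x$ lie in $H^1(BG_T,\cH^0(K))$ and $H^2(BG_T,\cH^{-1}(K))$. Because $G$ is affine, these groups are derived functors of invariants. They vanish by linear reductivity.
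\end{proof}

\subsection{Groups over a field}\label{ss:field}

We prove Theorem~\ref{th-2}. Put $L=G_\lin$ and $G'=G^0_\red$, and let $A=G'/L$, an abelian variety.

\medskip

\noindent\emph{Step 1: the conditions are sufficient.} In characteristic zero, the unipotent radical of $L$ is a successive extension of copies of $\Ga$, the quotient of $L$ by it is reductive, and $G/L$ is proper. So $G$ is admissible. This argument works over any field of characteristic zero.

Suppose now that $L$ has no quotient $\Ga$. Choose a finite normal subgroup $N$ with $G/N$ smooth: a Frobenius kernel, or the trivial group in characteristic zero. The image $L'$ of $L$ in $G/N$ is $(G/N)_\lin$. It is normal with proper quotient, it is covered by tori by \ref{lem:examples}(2), and it is perfect if $L$ is. Thus $G$ has a series with factors of types (P), (T), (P). Finally, if $G$ is affine and linearly reductive, then $L$ is reductive. The three ``if'' statements now follow from \ref{th-1}.

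\medskip

\noindent\emph{Step 2: passage from $G'$ to $G$.} Let $\sY$ be a quasi-separated $G'$-stack locally of finite type. Let $\sX$ be the stack of $G'$-equivariant morphisms $G\to\sY$, on which $G$ acts by right translations. Then $\sX^G=\sY^{G'}$.

The stack $\sX$ is the Weil restriction of $[G'\backslash(G\times\sY)]$ along the finite morphism $G'\backslash G\to\Spec k$. Such a restriction preserves algebraic spaces, smooth surjections, affineness and finite presentation. Applying this to an atlas and to the diagonal, we see that $\sX$ is algebraic, quasi-separated and locally of finite type. It is smooth with affine diagonal if $\sY$ is. So it suffices to construct the counterexamples for $G'$.

\medskip

\noindent\emph{Step 3: $L$ has a quotient $\chi:L\to\Ga$.} Let $\sP=\sHom(A,B\Gm)$ be the Picard stack of $A$, on which $G'$ acts by translations. It is smooth with affine diagonal. Since $[G'\backslash A]=BL$, we have, for any $L$,
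\begin{equation}\label{eq:pic}
\sP^{G'}=\sHom(BL,B\Gm)=\Hom(L,\Gm)\times B\Gm.
\end{equation}
The powers of $\chi$ are linearly independent. In characteristic zero, $\exp(\pi\chi)$ is therefore a formal arc of $\Hom(L,\Gm)$ over $k[[\pi]]$ which does not algebraize. So $\sP^{G'}$ is not algebraic.

In characteristic $p$, the characters $1+\varepsilon\chi^{p^i}$ over $k[\varepsilon]$ span an infinite-dimensional tangent space. Suppose that $\sF=\sP^{G'}$ were a locally noetherian formal stack. Its $k[\varepsilon]$-points would factor through the locally noetherian algebraic stack $\sF_1$, whose tangent spaces at $k$-points have finite dimension. This contradiction proves (1).

\medskip

\noindent\emph{Step 4: $L$ has a nontrivial character.} The maximal torus quotient of $L$ has characteristic kernel. The quotient of $G'$ by this kernel is a semi-abelian variety. Dividing further, we obtain a quotient $G'\to B$, nontrivial on $L$, where $B$ is an extension of $A$ by $\Gm$.

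Put $R=k[[q]]$ and $K=k((q))$. Mumford's construction attaches to polarized degeneration data a semi-abelian $R$-scheme with abelian generic fibre and prescribed formal completion (\cite{FC90}, Chap.~III, Cor.~7.2). We take the constant extension $B_R$, and both lattices equal to $\ZZ$. Let $c\in A^\vee(k)$ classify $B$. Choose a polarization $\theta$ of $A$ and a point $a\in A(k)$ with $\theta(a)=c$. Trivialize the inverse of the Poincar\'e biextension at $(a,c)$ by $q$ times a $k$-rational trivialization. Symmetry is automatic in rank one, and positivity comes from the factor $q$. We obtain a semi-abelian $R$-scheme $H$ such that $H_K$ is an abelian variety and $\widehat H\simeq\widehat{B_R}$.

The quotient $G'\to B$ now defines a formal arc of $\Hom(G'_R,H)$ which is nontrivial on $L$. It does not algebraize, since every homomorphism $L_R\to H$ is trivial over $K$, hence over $R$. Descend $H$ to a smooth group scheme $H_0$ over a $k$-subalgebra of $R$ of finite type. Let $G'$ act trivially on the $k$-stack $\sY=BH_0$. The fibre of $\sY^{G'}\to\sY$ at the trivial torsor over $R$ is $\Hom(G'_R,H)$, so $\sY^{G'}$ is not algebraic.

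If $L$ is not perfect, it has a quotient $\Ga$ or $\Gm$. Steps 3 and 4 therefore prove (2).

\medskip

\noindent\emph{Step 5: failure of smoothness.} Suppose first that $G$ is affine and not linearly reductive. There is a nonsplit surjection $\rho:W\to k$ of finite-dimensional representations, so $\rho(W^G)=0$. The $G$-scheme $\{(w,t)\in W\times\mathbb{A}^1:\rho(w)=t^2\}$ is smooth. Its fixed scheme is $W^G\times\Spec k[t]/(t^2)$, which is not smooth.

Suppose next that $G$ is not affine, so that $A\ne0$. By Step 3 we may assume that $L$ has no quotient $\Ga$. Then $\Hom(L,\Gm)$ is an algebraic space by \ref{th:sec}, with zero tangent spaces. By \eqref{eq:pic}, the trivial character defines an open substack $B\Gm\subset\sP^{G'}$.

The neutral component $\sP^0$ is a $\Gm$-gerbe over $A^\vee$, and $\sP^0\to A^\vee$ is $G'$-invariant. Choose a smooth affine curve $Y$ and a nonconstant morphism $h:Y\to A^\vee$ ramified at a point above $0$. The $G'$-stack $\sY=\sP^0\times_{A^\vee}Y$ is smooth with affine diagonal. But $\sY^{G'}=(\sP^0)^{G'}\times_{A^\vee}Y$ contains the nonreduced open substack $B\Gm\times h^{-1}(0)$. This proves (3).\hfill$\square$

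\subsection{Examples}

\begin{examples}\label{ex}
(1) Let $\sX$ be the stack of prestable curves of genus one, with the trivial action of $\Gm$. Then $\sX^{\Gm}$ classifies such curves with a $\Gm$-action. By \ref{th-1}, it is a formally smooth, locally noetherian formal stack. It is not algebraic: the formal action of $\Gm$ on the Tate curve is an arc which does not algebraize.

(2) Let $S=\Spec\QQ[s]$ and $G=\Spec\QQ[s,z,(1+sz)^{-1}]$, with group law $z+z'+szz'$. Each fibre is $\Gm$ or $\Ga$, hence admissible. Over $s\ne0$, the functor $F=\Hom(G,\Gm)$ is the constant scheme $\ZZ$. Its sections $(1+sz)^n$ all pass through the trivial character at $s=0$. A locally noetherian algebraic space cannot have infinitely many irreducible components through a point. So $(B\Gm)^G=F\times B\Gm$ is not a locally noetherian formal stack.

(3) In characteristic $p$, a homomorphism $\Ga\to\alpha_p$ is a polynomial $\sum a_iz^{p^i}$ with $a_i^p=0$. All formal arcs of $\Hom(\Ga,\alpha_p)$ are therefore zero, while its tangent space has infinite dimension. Thus \ref{th-1}(2) does not extend to all groups.
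\end{examples}

\appendix

\section{Some results on formal stacks and monomorphisms}

\subsection{Formal stacks}

In a locally noetherian formal stack we may replace $\sF_0$ by its reduction, because the new $\sF_n$ are closed in the old ones. This reduced substack $\sF_\red$ is unique, since a morphism from a reduced stack to $\sF$ factors through every choice of $\sF_0$. Its formation commutes with pullback along representable smooth morphisms.

\begin{lemma}\label{lem:descent}
Let $\sF'\to\sF$ be a morphism of fppf stacks which is representable by algebraic spaces, smooth and surjective. If $\sF'$ is a locally noetherian formal stack, so is $\sF$. If $S$ is noetherian, $\sF'$ is a formal space and $\sF$ is a sheaf, then $\sF$ is a formal space.
\end{lemma}

\begin{proof}
The two preimages of $\sF'_\red$ in $\sF'\times_\sF\sF'$ coincide, by uniqueness. So $\sF'_\red$ descends to a finitely presented surjective closed immersion $\sF_0\to\sF$. Each $\sF_n$ has the representable smooth cover $\sF'_n$, and hence has the required properties (\cite{SP}, Tag 06DC).
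\end{proof}

\begin{lemma}\label{lem:compose}
Let $S$ be noetherian, $F$ a formal space and $F'\to F$ a morphism of sheaves. Assume that $F'\times_FT$ is a formal space for each affine $T\to F$ of finite type over $S$. Then $F'$ is a formal space.
\end{lemma}

\begin{proof}
By \ref{lem:descent}, each $F'\times_FF_n$ is a formal space. They all have the same reduction $F'_0$, and $F'_0\to F'$ is a finitely presented surjective closed immersion. The $n$-th neighbourhood of $F'_0$ in $F'$ is contained in $F'\times_FF_n$. It is therefore the $n$-th neighbourhood of $F'_0$ in this formal space.
\end{proof}

\begin{lemma}\label{lem:arcs}
A formal space $F$ over a noetherian scheme is an algebraic space if and only if all its formal arcs algebraize.
\end{lemma}

\begin{proof}
A formal arc of an algebraic space lifts to an affine \'etale chart, so it algebraizes. Conversely, let $\Spec B_0\to F_0$ be an affine \'etale chart lying over an affine open of $S$. It lifts uniquely to \'etale charts $\Spec B_n\to F_n$. The ring $B=\lim B_n$ is noetherian and complete for $I=\ker(B\to B_0)$, with $B/I^{n+1}=B_n$ (\cite{EGA}~$0_{\mathrm I}$.7.2.7--8). It suffices to show that $I$ is nilpotent.

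Otherwise there is a prime $\fp$ not containing $I$. Any maximal ideal $\fm\supset\fp$ contains $I$. Choose a complete discrete valuation ring $R$, with algebraically closed residue field, which dominates $(B/\fp)_\fm$. The maps $B/I^j\to R/\pi^j$ define a formal arc. If it came from $F(R)$, it would factor through $F_0$, because $R$ is reduced. Then $IR\subset\bigcap\pi^jR=0$, contrary to the choice of $\fp$.
\end{proof}

\subsection{Monomorphisms}

The equalizer of two morphisms from a noetherian scheme $W$ to a group space is a monomorphism of finite type $Y\to W$, and $Y$ is a scheme. It need not be an immersion.

\begin{lemma}\label{lem:mono}
Let $S$ and $W$ be noetherian schemes, and $Y\to W$ a monomorphism of finite type.
\begin{itemize}
\item[\rm(1)] If $\Spec(\cO_{W,w}/\fm_w^j)\to W$ factors through $Y$ for all $j$, then $Y\to W$ is an isomorphism over a neighbourhood of the point $w$.
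\item[\rm(2)] Let $W\to S$ be smooth and separated, with a section $w$. The condition on an $S$-scheme $T$ that $Y_T\to W_T$ be an isomorphism over a neighbourhood of $w_T$ is representable by a closed subscheme of $w^{-1}(Y)$. It holds if and only if $Y_T$ contains all infinitesimal neighbourhoods of $w_T$.
\item[\rm(3)] Let $Q$ be a smooth affine $S$-group with connected fibres, and $H$ a group space. The diagonal of $\Hom(Q,H)$ is a finitely presented closed immersion. Two homomorphisms which agree on all infinitesimal neighbourhoods of the unit section are equal.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The morphism induces an isomorphism of complete local rings at the point above $w$. It is \'etale there, and an \'etale monomorphism is an open immersion.

(2) We may replace $S$ by $w^{-1}(Y)$. The infinitesimal neighbourhoods $W_j$ of $w$ are finite locally free over $S$. The morphism $Y\times_WW_j\to W_j$ is an isomorphism modulo a nilpotent ideal, hence a closed immersion. So the condition that it be an isomorphism defines a closed subscheme $S_j\subset S$. Every $T$ satisfying our condition maps to $\bigcap S_j$. Conversely, the condition holds over $\bigcap S_j$ by (1).

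(3) Locally, a pair of homomorphisms is defined over a noetherian scheme. Apply (2) to their equalizer and to the unit section. The equalizer is a subgroup, and a subgroup which contains a fibrewise dense open is all of $Q$.
\end{proof}

\end{document}
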